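\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\as}{\alpha_{\mathrm{s}}}
\newcommand{\aem}{\alpha_{\mathrm{em}}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nb}{\bar n}

\begin{document}
\sloppy

\begin{center}
{\LARGE\bf Scaling of the Hadronic Component\\[2mm] of the Virtual Photon}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The hadronic part of the valence-quark distribution of a photon of virtuality $P^2$ is usually given a dipole fall-off. We show that it moves instead to $x\sim\Lambda^2/P^2$, where it factorizes, to all orders in $\as$, into a known coefficient function and a vacuum correlator depending on $xP^2$. This gives an evolution equation in $P^2$, a resummed gluon-condensate correction, and a closed-form extension of real-photon distributions to virtual ones.
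\end{abstract}

\section{Introduction}

The parton distributions (pdf's) of a photon depend on the momentum fraction $x$, the probing scale $Q^2$ and the photon virtuality $P^2$. QCD predicts their change with $Q^2$. At $P^2=0$ they contain a hadronic component that has to be fitted, while at large $P^2$ and fixed $x$ they are calculable. The way in which the hadronic component disappears between these limits has been left to models. In this letter we derive its large-$P^2$ behaviour from QCD, for the valence quarks.

Schuler and Sj\"ostrand \cite{SaS} joined the two limits by a leading-order dispersive ansatz, in which vector-meson distributions are damped by a dipole factor. Gl\"uck, Reya and collaborators \cite{GRS} use the same damping at next-to-leading order (NLO). The perturbative limit was calculated at NLO by Uematsu and Walsh \cite{UW}, see also Fontannaz \cite{Fon}, and at NNLO by Ueda, Sasaki and Uematsu \cite{USU}. Gorski, Ioffe, Khodjamirian and Oganesian \cite{GIKO} found the first power correction, of order $1/P^4$, which has been taken to support the dipole. Their expansion fails at small $x$, however, because the quark virtuality there is $xP^2$ \cite{IO}.

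Three earlier ideas bear on this region. In the parton model, Perlovsky and Heifez found that the $\gamma^*\gamma^*$ cross section scales in a variable equivalent to $xP^2$ \cite{PH}; see also Chernyak and Serbo \cite{CS}. Balitsky showed that operator expansions at zero momentum transfer contain bilocal vacuum correlators as well as condensates \cite{Bal}. And the first moment of $g_1^\gamma$, studied by Narison, Shore and Veneziano, is known to have an $F_\pi^2/P^2$ correction \cite{NSV,Shore}. The first of these predates QCD evolution, and the other two concern integer moments only.

We obtain a factorization formula for the $x$ distribution itself. From it follow an evolution equation in $P^2$ without free parameters, the leading logarithms of the correction of ref.~\cite{GIKO} to all orders, and a closed formula joining any real-photon set to the perturbative limit at any order. To our knowledge these results are new. The derivation is an all-order analysis of momentum regions, of the kind on which QCD factorization usually rests. It covers the non-singlet sector and not the sea or the gluon. Section 2 collects the known limits, section 3 contains the results, and section 4 tests them against independent calculations.

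\section{The Real Photon and the Perturbative Limit}

We work to first order in $\aem$, in the $\overline{\mathrm{MS}}$ scheme, with three flavours whose common mass is sent to zero at the end. The photon is transverse unless otherwise stated. Since the quark charges sum to zero, each quark distribution consists of a flavour-blind sea and a valence part $(3\aem/2\pi)\,e_q^2\,v(x,Q^2,P^2)$. Thus $u-d=(\aem/2\pi)\,v$.

How is $v$ defined for a virtual photon? Take light-like vectors with $n\cdot\nb=2$, and write the photon momentum as $p=(p^+\nb-l\,n)/2$, with $l=P^2/p^+$. Introduce
\begin{align}
O_n(k;y)&=\int\frac{\dd t}{4\pi}\,e^{-ikt}\,
\bar\psi(y+tn)\,n\!\cdot\!\gamma\,\tau_3\,[y+tn,y]\,\psi(y)~,\\
C(p)&=i\,\epsilon^*_\mu\epsilon_\nu\int\dd^4y\,e^{ipy}\,
\mathrm{T}\,J^\mu(y)J^\nu(0)~.
\end{align}
Here the bracket is a straight Wilson line, $\tau_3=\mathrm{diag}(1,-1,0)$, $J$ is the electromagnetic current, and the two helicities are averaged. Then
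\begin{equation}
v(x,Q^2,P^2)=8\pi^2\,i\int\dd^4y\,
\langle0|\mathrm{T}\,O_n(xp^+;y)\,C(p)|0\rangle~,
\label{def}
\end{equation}
with $O_n$ renormalized at $Q$. This is the pdf that enters cross sections for $Q^2\gg P^2$. It obeys
\begin{equation}
\frac{\partial v}{\partial\ln Q^2}=\cP_\gamma+\cP\otimes v~,
\qquad
(g\otimes h)(x)=\int_0^1\frac{\dd z}{z}\,g(z)\,h(x/z)~,
\label{evol}
\end{equation}
where pdf's vanish for arguments above unity. The kernels $\cP_\gamma=x^2+(1-x)^2+\ldots$ and $\cP=(\as/2\pi)P_{qq}+\ldots$ do not depend on $P^2$. We write $E(Q^2,Q_0^2)$ for the evolution operator of the homogeneous equation. The real-photon distribution $v^\gamma$ is the solution of eq.~(\ref{evol}) with a fitted input at $Q_0$; for recent fits see \cite{fits}.

What is the hadronic component? Let $v^\PT$ be eq.~(\ref{def}) evaluated in massless perturbation theory, and put
\begin{equation}
\delta v=v-v^\PT~.
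\end{equation}
As with any power correction, this split depends on how the perturbative series is summed. One prescription is to be used for all perturbative quantities below.

What is known about it? For fixed $0<x<1$ the operator product expansion (OPE) of $\delta v$ starts at $1/P^4$. To lowest order in $\as$ \cite{GIKO,IO},
\begin{equation}
\delta v=-\frac{4\pi^2}{27}\,\frac{\cG}{x^2P^4}~,
\qquad
\cG=\Big\langle\frac{\as}{\pi}G^a_{\mu\nu}G^{a\mu\nu}\Big\rangle~.
\label{giko}
\end{equation}
The models of refs.~\cite{SaS,GRS} have hadronic terms of the form
\begin{equation}
\eta(P^2)\,h(x,Q^2)~,\qquad \eta(P^2)=(1+P^2/m_V^2)^{-2}~,
\label{dipole}
\end{equation}
where $h$ is a vector-meson pdf, with at most a logarithmic dependence on $P^2$ through its starting scale.

\section{The Virtual Photon}

Consider the limit $P^2\to\infty$ with $\xi=xP^2$ fixed, and possibly as small as $\Lambda^2$. All condensates then contribute at the same power. To sum them we need the Born term for Compton scattering on a quark,
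\begin{equation}
\cT(l)=-\int_{-\infty}^{\infty}\dd l'\,O_{\nb}(l';0)
\left[\frac{1}{l'-l+i0}+\frac{1}{l'+l-i0}\right]~,
\label{born}
\end{equation}
renormalized at a scale $\mu$, and its vacuum correlator with $O_n$,
\begin{equation}
\Phi(kl;Q^2,\mu^2)=\frac{4\pi^2}{3}\,i\int\dd^4y\,
\langle0|\mathrm{T}\,O_n(k;y)\,\cT(l)|0\rangle~,
\qquad \varphi=\Phi-\Phi^\PT~.
\label{Phi}
\end{equation}
By boost invariance $\Phi$ depends on $k>0$ and $l>0$ only through their product. It is a property of the QCD vacuum, and contains no photon. Our main result is
\begin{equation}
\boxed{\;\delta v(x,Q^2,P^2)=\int_0^1\frac{\dd z}{z}\;
c\Big(z,\frac{P^2}{\mu^2},\as(\mu^2)\Big)\,
\varphi\Big(\frac{xP^2}{z};Q^2,\mu^2\Big)+O(\sqrt x)~,\;}
\label{main}
\end{equation}
where $c=\delta(1-z)+O(\as)$ is the ordinary non-singlet coefficient function of $2F_1$ in deep inelastic scattering. Power estimates, here and below, hold up to logarithms at each order in $\as$.

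To derive eq.~(\ref{main}), choose the frame where
\begin{equation}
xp^+=l=\kappa\equiv\sqrt\xi~,\qquad p^+=P^2/\kappa~,
\qquad\text{and put}\quad \lambda=\kappa/P=\sqrt x~.
\end{equation}
The Fourier factors limit both the separation of the currents, along $\nb$, and the length of $O_n$, along $n$, to $O(1/\kappa)$. Equation~(\ref{def}) then describes the forward scattering of two colour-singlet systems, each of which lives for a time $1/\kappa$.

We call a field \emph{soft} if all its momentum components are at most of order $\kappa$. Soft fields are treated exactly. We call a line \emph{hard} if its transverse momentum or off-shellness is at least of order $P$; its energy $\omega$ ranges up to $P^2/\kappa$. The hard lines include the collinear, central and Glauber modes of high-energy scattering, and our soft fields are the ultrasoft modes of ref.~\cite{RS}.

Energetic lines of low virtuality give no further region. By the Coleman--Norton criterion \cite{CN} they would have to propagate classically over distances much larger than $1/\kappa$. On that scale $C$ and $O_n$ are two point-like vertices, neither of which injects momentum, so there is no such classical process.

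The large momentum $p^+$ has to flow from one current to the other, so both belong to one connected hard subgraph $H$. There are two cases.

In the first case hard lines connect $H$ to $O_n$. Let $n_q$ be the number of quark lines that run from the currents to $O_n$ and are hard all the way. Let $n_s$ be the number of soft quark fields and soft field strengths attached to the combined subgraph. The region is then at most of order
\begin{equation}
\lambda^{-2+n_q+n_s}~.
\label{count}
\end{equation}
The three factors arise as follows.
\begin{itemize}
\item The subgraph spans a rapidity interval $\ln(1/x)$. Gluon exchange across it gives the largest possible growth, $1/x=\lambda^{-2}$.
\item Each quark exchanged across the interval lowers the $t$-channel spin by one half, and so costs $\sqrt x=\lambda$ \cite{KL,MSSV}.
\item Each soft field costs at least $\lambda$. In the Fock--Schwinger gauge, centred where the two light-like segments cross, soft gluons enter only through their field strength, which is of order $\kappa^2$. The flux through a strip of length $1/\kappa$ and width $1/P$ is of order $\lambda$. A soft quark field is of order $\kappa^{3/2}$, and at best replaces the small component of a fast quark field, of order $P^2/\sqrt\omega$. The ratio is $\kappa^{3/2}\sqrt\omega/P^2\lesssim\lambda$. This also covers the quark fields in $O_n$ and in the currents.
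\end{itemize}
These are the orders of the corresponding vertices in soft-collinear effective theory \cite{RS,MSSV,BF}. The power-counting formula of that theory \cite{RS} says that the exponents add, for any number of loops.

Now use flavour. Both $\tau_3$ and the charge matrix are traceless, so $O_n$ lies on the same quark loop as the two currents. Two quark lines therefore join it to them. Each line is either hard throughout, and adds one to $n_q$, or has a soft segment, whose ends add two to $n_s$. If one of the lines has a soft segment, $n_q+n_s\geq3$. If both are hard and any soft field is present, again $n_q+n_s\geq3$. Hence every region of the first kind is $O(\lambda)$, except for the one with no soft field at all. That one is the same in $v$ and $v^\PT$, and drops out of $\delta v$.

In the second case only soft fields connect $H$ to $O_n$. Hard loops on $O_n$ have no invariant to depend on, since $n^2=0$, and only renormalize the operator. The subgraph $H$ is the Compton amplitude in a soft background for $p^+\to\infty$ at fixed $l$, which is the Bjorken limit. It is given by the light-cone expansion \cite{BB}, whose coefficients do not depend on the target. Only the isovector part correlates with $O_n$:
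\begin{equation}
C(p)\Big|_{I=1}=\frac{e_u^2-e_d^2}{2}\int_0^1\frac{\dd z}{z}\,c(z)\,\cT(l/z)
+\text{higher twist}~.
\label{lce}
\end{equation}
To recognize the familiar form of this expansion, note that
\begin{equation}
\cT(l)=\sum_{N\ \mathrm{even}}l^{-N}\theta^N_{\nb}~,\qquad
\theta^N_{\nb}=\bar\psi\,\nb\!\cdot\!\gamma\,\tau_3\,(i\nb\!\cdot\!D)^{N-1}\psi~,
\label{local}
\end{equation}
so that the $z$ integral multiplies each $\theta^N_{\nb}$ by its Wilson coefficient $c_N=\int_0^1\dd z\,z^{N-1}c(z)$. Each further unit of twist costs $\kappa/P=\lambda$. Inserting eq.~(\ref{lce}) in eq.~(\ref{def}), with $(e_u^2-e_d^2)/2=1/6$, gives $c\otimes\Phi$. The same region of $v^\PT$ gives $c\otimes\Phi^\PT$, and the difference is eq.~(\ref{main}).

The correlator $\Phi$ also has an additive ultraviolet divergence, from configurations where the two light rays cross. This is its overlap with the first case. By eq.~(\ref{count}) the overlap contains no soft field at leading power, so it cancels in $\varphi$. The $z$ integral converges at zero, since $\varphi$ falls as $\xi^{-2}$ (see below). This completes the derivation.

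The argument does not extend as it stands to the sea and the gluon. There $n_q=0$ is possible without soft quarks, so two soft field strengths give a term of the first kind of order $\lambda^0$. We have not evaluated it.

How does the hadronic component evolve? The two operators in $\varphi$ are renormalized separately, and with the same kernel. Therefore
\begin{equation}
\varphi(\xi;Q^2,\mu^2)=\big[E(Q^2,Q_0^2)\otimes E(\mu^2,Q_0^2)\otimes\varphi_0\big](\xi)~.
\label{double}
\end{equation}
One function of one variable, $\varphi_0(\xi)$, thus fixes the dependence on $x$, $Q^2$ and $P^2$. At leading order the two scales enter only through the product $\as(Q^2)\,\as(P^2)$. Setting $\mu=P$ in eq.~(\ref{main}) and differentiating at fixed $xP^2$ eliminates $\varphi_0$ altogether:
\begin{equation}
\left(\frac{\partial}{\partial\ln P^2}-\frac{\partial}{\partial\ln x}\right)\delta v
=K\otimes\delta v+O(\sqrt x)~,\qquad
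K_N=\cP_N+\frac{\dd\ln c_N}{\dd\ln P^2}~.
\label{Pevol}
\end{equation}
The moments $\cP_N$ and $c_N$ are evaluated with $\as(P^2)$, and both are known to three loops \cite{MVV}. As $P^2$ grows, the hadronic component slides to smaller $x$, and its height changes only at a rate of order $\as$.

What happens for $\Lambda^2\ll\xi\ll P^2$? Here both eq.~(\ref{main}) and the fixed-$x$ OPE apply. The latter starts with $\cG/P^4$, so by dimensional analysis
\begin{equation}
\varphi\simeq-\frac{4\pi^2}{27}\,\frac{\cG}{\xi^2}\;
w\Big(\as(\xi),\ln\frac{Q^2}{\xi},\ln\frac{\mu^2}{\xi}\Big)~.
\end{equation}
Equation~(\ref{giko}) gives $w=1+O(\as)$ at $Q^2=\mu^2=\xi$. Convolution with $P_{qq}$ multiplies $\xi^{-2}\ln^j\xi$ by $\int_0^1\dd z\,zP_{qq}(z)=-16/9$, up to lower powers of the logarithm. For the leading logarithms, each of the two evolutions therefore supplies a ratio of couplings to the power $32/(9\beta_0)$, with $\beta_0=9$:
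\begin{equation}
\delta v\simeq-\frac{4\pi^2}{27}\,\frac{\cG}{x^2P^4}
\left[\frac{\as(Q^2)\,\as(P^2)}{\as^2(xP^2)}\right]^{32/81}~.
\label{tail}
\end{equation}
In particular the $1/x^2$ term has no double logarithms of $x$ at any order. Its first correction is the factor $1-(8\as/9\pi)\ln(Q^2/x^2P^2)$, which a two-loop calculation can test.

Other polarizations need only a change in eq.~(\ref{lce}). A longitudinal photon has the same $\varphi$, with $c$ replaced by the coefficient function of $F_L/x$, $c_L=4\as z/3\pi+\ldots$. For the helicity distribution $\Delta v$ one inserts $\gamma_5$ in both operators, reverses the sign of the second term in eq.~(\ref{born}), and uses the coefficient function of $g_1$. This defines a second function $\Delta\varphi$, and the sum in eq.~(\ref{local}) runs over odd $N$.

The normalization of $\Delta\varphi$ is fixed exactly. Inside eq.~(\ref{Phi}), charge conjugation turns $\int_0^\infty\dd k\,k^{N-1}O_n(k)$ into $\theta_n^N/4$. At zero momentum this operator correlates only with the term of the same spin in eq.~(\ref{local}). Hence
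\begin{equation}
\int_0^\infty\dd\xi\,\xi^{N-1}\Phi(\xi)=\frac{\pi^2}{3}\,i\int\dd^4y\,
\langle0|\mathrm{T}\,\theta^N_n(y)\,\theta^N_{\nb}(0)|0\rangle
\label{mom}
\end{equation}
for even $N$, and likewise for $\Delta\Phi$ and odd $N$, with an ultraviolet regulator where needed. For $N=1$ the operator is the axial current $A^\mu=\bar\psi\gamma^\mu\gamma_5\tau_3\psi$. Its correlator has the pion pole $4F_\pi^2q^\mu q^\nu/(m_\pi^2-q^2)$, with $F_\pi=92$~MeV. Current conservation in the chiral limit requires a companion term $4F_\pi^2g^{\mu\nu}$, and only this term survives when $q\to0$ is taken first. The massless perturbative correlator vanishes there. With $n\cdot\nb=2$,
\begin{equation}
\int_0^\infty\dd\xi\,\Delta\varphi(\xi;Q^2,\mu^2)=\frac{8\pi^2}{3}F_\pi^2
\approx0.22~\mathrm{GeV}^2~.
\label{sumrule}
\end{equation}
As in other first-moment sum rules, any term concentrated at the origin is included in the integral.

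It remains to join eq.~(\ref{main}) to the real photon. Take any real-photon set $v^\gamma$, and $v^\PT$ at the same order and in the same scheme.\footnote{The NNLO results of ref.~\cite{USU} are for the spin average, transverse minus half longitudinal. For that combination $c$ is replaced by $c-c_L/2$.} With $\bar P^2=P^2+Q_0^2$, define
\begin{align}
S(P^2)&=\Big(1-Q_0^2\frac{\partial}{\partial P^2}\Big)\,v^\PT(x,Q^2,\bar P^2)~,\\
B(P^2)&=c\big(\as(\bar P^2)\big)\otimes E(\bar P^2,Q_0^2)\otimes E(Q^2,Q_0^2)
\otimes\big[(1-x)\,\varphi_0(x\bar P^2)\big]~,
\end{align}
where the last bracket is set to zero for $x>1$. We propose
\begin{equation}
v(x,Q^2,P^2)=S(P^2)+B(P^2)+\eta(P^2)\,\big[v^\gamma-S(0)-B(0)\big]~.
\label{closed}
\end{equation}
Its shape at intermediate $P^2$ is a model, but it has the following properties at every order.
\begin{enumerate}
\item It equals $v^\gamma$ at $P^2=0$, since $\eta(0)=1$.
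\item It obeys eq.~(\ref{evol}) exactly. Indeed $S$ does, because $\cP_\gamma$ is independent of $P^2$, while $B$ and the square bracket obey the homogeneous equation.
\item Its moments are analytic in $P^2$ off the negative axis, provided that $\as(\bar P^2)$ and $\varphi_0$ are.
\item At fixed $x$ it differs from $v^\PT$ by $O(1/P^4)$. For $S$ is the first-order Taylor approximation to $v^\PT(P^2)$ about $\bar P^2$, and $v^\PT$ varies logarithmically, so the remainder is $O(Q_0^4/P^4)$. The other terms fall as $1/P^4$ through $\varphi_0$ and $\eta$.
\item At fixed $\xi$ it reproduces eqs.~(\ref{main}) and (\ref{double}). Both $S-v^\PT$ and the $\eta$ term are $1/P^4$ times functions less singular than $x^{-2}$, and vanish. In $B$ one has $x\bar P^2\to\xi$. The factor $1-x/z$ in the convolution matters only for $z\sim x$, where $\varphi_0(\xi/z)=O(x^2)$.
\end{enumerate}
Applied to the singlet and the gluon with $B=0$, the same formula keeps the first four properties.

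\section{Comparisons}

Equation~(\ref{main}) can be tested completely at one loop, with a quark mass $m$ in the role of the long-distance dynamics. The box diagram gives (cf.~\cite{Fon,BQ})
\begin{equation}
v=\big[x^2+(1-x)^2\big]\ln\frac{Q^2}{D}-1+\frac{m^2}{D}~,\qquad
\Delta v=(2x-1)\ln\frac{Q^2}{D}-1+\frac{m^2}{D}~,
\label{box}
\end{equation}
with $D=m^2+x(1-x)P^2$. The vacuum correlator is a different diagram, a loop with two propagators. Its Dirac trace is $8u$, where $u=r_\perp^2+m^2$ and $r$ is the loop momentum, and
\begin{equation}
i\int\dd^4y\,\langle0|\mathrm{T}\,O_n(k;y)\,O_{\nb}(l';0)|0\rangle
=\frac{3i}{8\pi^3}\int_{m^2}^\infty\frac{u\,\dd u}{(kl'-u+i0)^2}~.
\end{equation}
Closing the contour of eq.~(\ref{born}) in the upper half-plane picks up $l'=-l$, so that $\Phi=\int_{m^2}^\infty u\,\dd u/(u+\xi)^2$. For $\Delta\Phi$ the numerator is $2m^2-u$. Subtracting the massless values gives
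\begin{equation}
\varphi=\frac{m^2}{m^2+\xi}-\ln\Big(1+\frac{m^2}{\xi}\Big)~,\qquad
\Delta\varphi=\frac{m^2}{m^2+\xi}+\ln\Big(1+\frac{m^2}{\xi}\Big)~.
\label{oneloop}
\end{equation}
These are exactly the mass-dependent parts of eq.~(\ref{box}) for $x\to0$ at fixed $\xi$.

A second test involves the gluon condensate. By eqs.~(\ref{giko}) and (\ref{main}), the $N=2$ integral in eq.~(\ref{mom}) diverges as $-(4\pi^2/27)\,\cG\ln M^2$ with the cut-off $M^2$. The right-hand side equals $(4\pi^2/3)\,\Pi_2(0)$, where $\Pi_2(q^2)$ is the coefficient of $(n\cdot\nb)^2$ in the spin-two correlator. Factorization thus requires $\Pi_2$ to contain $-(\cG/9)\ln M^2$. This correlator was calculated independently for the tensor mesons \cite{AS}. In our normalization the result is
\begin{equation}
\Pi_2(q^2)=\left[-\frac{3q^4}{80\pi^2}+\frac{\cG}{9}\right]\ln\frac{-q^2}{M^2}+\ldots~,
\end{equation}
which agrees in sign and in magnitude.

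The integer moments give a third test. By eq.~(\ref{mom}), the $N$th moment of eq.~(\ref{main}) contains $c_NP^{-2N}$ times the correlator of two spin-$N$ operators. This is the bilocal term required by the local OPE \cite{Bal}, to all orders in $\as$. For $N=1$, adding the perturbative value $-1$,
\begin{equation}
\int_0^1\dd x\,\Delta v=-1+\frac{8\pi^2F_\pi^2}{3P^2}\Big(1-\frac{\as}{\pi}+\ldots\Big)+\ldots~.
\label{first}
\end{equation}
The chiral Ward identity \cite{NSV,Shore} equates the left-hand side to $-1+F(P^2,P^2)/F(0,0)$, where $F$ is the $\pi^0\gamma^*\gamma^*$ form factor. The known values $F(0,0)=1/(4\pi^2F_\pi)$ and $F(P^2,P^2)\to2F_\pi/(3P^2)$ \cite{NSVVZ} reproduce the leading coefficient.\footnote{The estimate printed in eq.~(4.5) of ref.~\cite{Shore} is twice as large.} So the lack of a dimension-two condensate forbids a $1/P^2$ term only at fixed $x$. Equation~(\ref{sumrule}) shows that the scaling region supplies the whole of this term.

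We finally compare with the dipole form. If $h\sim x^{-a}$ at small $x$, a finite momentum sum requires $a<2$. At fixed $\xi$, eq.~(\ref{dipole}) then vanishes as $(P^2)^{a-2}$, for example as $1/P^3$ for a Regge-like valence distribution. It corresponds to $\varphi=0$, whereas eq.~(\ref{tail}) shows that $\varphi$ cannot vanish unless the gluon condensate does.

For the helicity distribution the failure of such forms follows from the local OPE alone, without our analysis of regions. The odd moments of $P^2(\Delta v-\Delta v^\PT)$ tend to $8\pi^2F_\pi^2/3$ for $N=1$, and to zero for $N\geq3$. Suppose that, at a fixed renormalization scale, this function were a finite sum $\sum_i\eta_i(P^2)h_i(x)$, with integrable $h_i$ and arbitrary $\eta_i$. Even polynomials are dense in $C[0,1]$, so finitely many odd moments serve as coordinates on the span of the $h_i$. The function would thus converge to an integrable $h$ with $\int h\,\dd x\neq0$ and $\int x^{2j+2}h\,\dd x=0$ for all $j\geq0$. The second condition forces $h=0$, a contradiction. No finite set of vector mesons can therefore be correct, whatever form factors are chosen.

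As for sizes, with the conventional $\cG=0.012$~GeV$^4$ the magnitude of eq.~(\ref{giko}) reaches unity at $\xi\approx0.13$~GeV$^2$. This is to be compared with $v^\PT\approx\ln(Q^2/\xi)-1$. The resummation factor in eq.~(\ref{tail}) is about one half for $\xi=0.5$, $P^2=10$ and $Q^2=100$~GeV$^2$, with one-loop running and $\Lambda=0.2$~GeV. Until $\varphi_0$ is fitted, the first function in eq.~(\ref{oneloop}) can serve as a model for it. Its tail $-m^4/2\xi^2$ matches eq.~(\ref{giko}) for $m^4=8\pi^2\cG/27$, or $m\approx0.43$~GeV.

Equation~(\ref{closed}) also contains the dispersive ansatz as a limit. Without QCD evolution, and keeping only $\ln(Q^2/P^2)$ in $v^\PT$,
\begin{equation}
S(P^2)-S(0)=\big[x^2+(1-x)^2\big]\left[\ln\frac{Q_0^2}{\bar P^2}-\frac{P^2}{\bar P^2}\right]~.
\end{equation}
This is the $P^2$ dependence of the anomalous term of ref.~\cite{SaS} for $Q^2\gg P^2$. Thus $S$ carries that term to any order without an integral over masses, and $B$ is the contribution that was missing.

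\section{Summary}

The hadronic part of the valence distribution of a virtual photon falls as $1/P^4$ only at fixed $x$. At fixed $xP^2$ it persists, and is given by eq.~(\ref{main}) in terms of a vacuum correlator of two light-ray operators. Its $P^2$ dependence there follows from the evolution equation (\ref{Pevol}), whose kernel is known to NNLO. The gluon condensate fixes the tail of the scaling function, and $F_\pi$ fixes the integral of its helicity partner. Equation~(\ref{closed}) combines this behaviour with any real-photon set and with the perturbative limit.

Three things remain to be done. The function $\varphi_0$ has to be determined for $\xi\lesssim\Lambda^2$; we have made no fit to data. At very small $x$, the double logarithms in $v^\PT$ need a resummation of their own. And the additional soft-gluon term must be calculated before the sea and the gluon can be treated in the same way.

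\end{document}
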